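\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\C{\mathbb C}
\def\Dom{\mathcal D}
\def\Re{{\rm Re}}
\def\Im{{\rm Im}}
\def\Ln{{\rm Ln}}
\def\Wr{{\rm Wr}}
\def\e{{\rm e}}
\def\i{{\rm i}}
\def\d{{\rm d}}
\def\p{{\rm p}}
\def\one{{\mathbf 1}}
\def\Ia{\mathcal I}
\def\Ka{\mathcal K}
\def\Ja{\mathcal J}
\def\Ya{\mathcal Y}
\def\cF{{\mathscr F}}
\def\cG{{\mathcal G}}
\def\t{{\scriptscriptstyle\#}}
\DeclareMathOperator*{\slim}{s-lim}

\begin{document}

\title{A short proof of the diagonalization of Schr\"odinger operators with inverse square potentials on the half-line}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the closed realizations in $L^2(\R_+)$ of
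\[
-\partial_x^2+\big(m^2-\tfrac14\big)\frac1{x^2},
\]
with complex $m$ and a general boundary condition at $0$. Derezi\'nski and Richard determined their spectra. Outside an exceptional set of parameters, they also diagonalized the continuous parts by generalized Hankel transformations and computed the M{\o}ller and scattering operators.

We give a short proof of these results, for pure, mixed and logarithmic boundary conditions at once. The Mellin--Barnes integrals, Gamma function identities and commutator computations of the original proof are replaced by one elementary estimate: on wave packets at large times, a generalized Hankel transformation acts like the Fourier transformation.
\end{abstract}

\tableofcontents

\section{Introduction}

The differential expression
\begin{equation}\label{L}
L:=-\partial_x^2+\big(m^2-\tfrac14\big)\frac1{x^2},\qquad m\in\C,
\end{equation}
gives rise to three families of closed operators on $L^2(\R_+)$. The homogeneous operators $H_m$ were introduced in \cite{BDG}. The operators $H_{m,\kappa}$ and $H_0^\nu$, with mixed and logarithmic boundary conditions, were studied by Derezi\'nski and Richard in \cite{DR}. Few of these operators are self-adjoint. Nevertheless, it is shown in \cite{DR} that for non-exceptional parameters their continuous parts are diagonalized by explicit bounded transformations $\cF^\pm$, which also give the M{\o}ller operators. The principal results of that paper are spread over its Sections 4--7. We collect them in Theorem \ref{main} and prove them for the same range of parameters.

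Let us recall how the diagonalization is obtained in \cite{DR}. Mellin--Barnes integrals, understood as distributions, express $\cF^\pm$ through the position operator $X$ and the generator of dilations $A$. Boundedness then follows from Stirling's formula. The inversion formula $\cF^{\mp\t}\cF^\pm=\one$, where $\#$ denotes the transpose, is verified by multiplying out. For $H_{m,\kappa}$ this involves complex translations of $A$ and the reflection formula for the Gamma function. For $H_0^\nu$ it involves commutators with $\ln(X)$. The intertwining relations require definite integrals of products of Bessel functions and, for $H_0^\nu$, principal value kernels. Finally, the M{\o}ller operators are identified for each family in turn, by means of a propagation lemma for functions of $A$.

A second approach is given in \cite{D}. The diagonalization of $H_m$ is taken there as known, and it turns $H_{m,\kappa}$ and $H_0^\nu$ into singular rank one perturbations of a multiplication operator. The inversion formula is then derived by a formal computation with distributional kernels. The review \cite{IR}, which adds results on exceptional parameters, builds on the formulas of \cite{DR}.

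We reverse the order of the argument and begin with large times. The kernel of $\cF^\pm$ consists of two plane waves and a remainder controlled by Minkowski's inequality. This shows both that $\cF^\pm$ is bounded and that
\begin{equation}\label{idea}
\slim_{t\to\pm\infty}\,(\cF^\pm-\Phi^\pm)\,\e^{-\i tX^2}=0,
\end{equation}
where $\Phi^\pm$ are Fourier transformations which do not depend on any parameter. By the differential equation, $\cF^{-\t}\cF^+$ commutes with $X^2$. It can therefore be computed at $t=+\infty$, where \eqref{idea} and Parseval's identity give $\one$. The M{\o}ller operators are also read off from \eqref{idea}. No integral of a Bessel function has to be evaluated, and the $L^2$ theory of the ordinary Hankel transformation is obtained along the way.

The ingredients are classical. In self-adjoint scattering theory, M{\o}ller operators are commonly identified by comparing eigenfunctions with plane waves along the free evolution, see \cite[Chap.~4]{Y} and \cite[Sec.~2]{Y2}. This is the method closest to ours. In that setting the spectral theorem and unitarity are available. Here they are replaced by the scaling of the kernel and by the conservation of a bilinear form. Asymptotics of eigenfunctions are also used for complex Coulomb potentials in \cite{DR2}. Splitting a Bessel kernel into a cosine and a remainder is an old device, and our bound on the remainder is Schur's inequality for homogeneous kernels \cite[Thm.~319]{HLP}. For Jost functions of Bessel operators see \cite{DF}.

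The simplification concerns the diagonalization and the scattering theory, that is, Section \ref{sec_cont} and Appendix \ref{app_prop}. In Section \ref{sec_spec} we follow the usual Sturm--Liouville arguments, as does \cite{DR}, but we carry them out only once. No result of \cite{DR} is used. Apart from basic analysis, we quote only the description of the maximal domain from \cite{BDG}, which underlies the definition of the operators, and the textbook formulas of Appendix \ref{app_Bessel}.

\section{The operators and the main theorem}

\subsection{Notation}

We write $\R_+:=\,]0,\infty[$, $\R_-:=\,]-\infty,0[$ and
\[
\Pi:=\{q\in\C\mid \Re(q)\geq0,\ q\neq0\}.
\]
Powers and $\ln$ are principal branches, $\Ln(z)$ is the set of all logarithms of $z$, and $\gamma$ is Euler's constant. We set $x_<:=\min(x,y)$, $x_>:=\max(x,y)$ and $\Wr(f,g):=fg'-f'g$.

The space $L^2(\R_+)$ is viewed as a subspace of $L^2(\R)$. For a bounded operator $B$ on $L^2(\R_+)$, we denote by $B^\t$ its transpose with respect to the bilinear form
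\[
\langle f|g\rangle:=\int_0^\infty f(x)g(x)\,\d x.
\]
Multiplication by the variable is denoted by $X$, and
\[
\langle X\rangle:=(1+X^2)^{1/2},\qquad V_t:=\e^{-\i tX^2}.
\]
Note that $V_t^\t=V_t$. Functions are identified with multiplication operators. The Bessel-type functions $\Ia_m$, $\Ka_m$, $\Ja_m$, $\Ya_m$ and $h^\pm$ are defined in Appendix \ref{app_Bessel}.

\subsection{Three families of closed operators}

Let $L^{\max}$ be the expression \eqref{L} on the domain $\{f\in L^2(\R_+)\mid Lf\in L^2(\R_+)\}$, and let $L^{\min}$ be the closure of its restriction to $C_{\rm c}^\infty(\R_+)$. Throughout the paper $H$ is one of the following operators, each specified by a solution $u$ of $Lu=0$:
\[
\begin{array}{llll}
{\rm(a)}&H_m,&\Re(m)>-1,&u=x^{\frac12+m};\\[1ex]
{\rm(b)}&H_{m,\kappa},&|\Re(m)|<1,\ m\neq0,\ \kappa\in\C\setminus\{0\},&u=x^{\frac12+m}+\kappa x^{\frac12-m};\\[1ex]
{\rm(c)}&H_0^\nu,&m=0,\ \nu\in\C,&u=x^{\frac12}(\ln(x)+\nu).
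\end{array}
\]
By definition, $H$ is the restriction of $L^{\max}$ to those $f$ for which $\zeta(f-cu)\in\Dom(L^{\min})$ for some $c\in\C$. Here $\zeta$ is a smooth cutoff, equal to $1$ near $0$ and to $0$ near $\infty$. The remaining parameter values in \cite{DR} belong to case (a), since $H_{m,0}=H_m$, $H_{m,\infty}=H_{-m}$ and $H_{0,\kappa}=H_0^\infty=H_0$.

We use the following facts from \cite[Sec.~4]{BDG}. If $\Re(m)\geq1$, then $L^{\min}=L^{\max}$. If $|\Re(m)|<1$, then $\Dom(L^{\min})$ has codimension $2$ in $\Dom(L^{\max})$, its elements are $o(x^{3/2}\ln(x))$ at $0$, and for each $f\in\Dom(L^{\max})$ there is a solution $v$ of $Lv=0$ with $\zeta(f-v)\in\Dom(L^{\min})$.

In particular, $H$ is closed. For $|\Re(m)|<1$ no nonzero solution of $Lv=0$ is $O(x^{3/2}\ln(x))$ at $0$. Hence $\Dom(H)$ consists of those $f\in\Dom(L^{\max})$ which satisfy near $0$ the \emph{boundary condition}
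\begin{equation}\label{BC}
\begin{cases}
f(x)=cu(x)+O\big(x^{3/2}\ln(x)\big)\text{ for some }c\in\C&\text{if }|\Re(m)|<1,\\
f\text{ is square integrable}&\text{if }\Re(m)\geq1.
\end{cases}
\end{equation}

\subsection{Statement of the theorem}

Let $q\in\Pi$ and $k>0$. Put $\varsigma:=0$ in case (a) and $\varsigma:=\kappa\,\Gamma(-m)/\Gamma(m)$ in case (b). In these two cases we set
\begin{align*}
w(q)&:=\big(\tfrac q2\big)^{-m}-\varsigma\big(\tfrac q2\big)^{m},\\
\phi_q(x)&:=\big(\tfrac q2\big)^{-m}\Ia_m(qx)-\varsigma\big(\tfrac q2\big)^{m}\Ia_{-m}(qx),\\
j_k(x)&:=\big(\tfrac k2\big)^{-m}\Ja_m(kx)-\varsigma\big(\tfrac k2\big)^{m}\Ja_{-m}(kx).
\end{align*}
In case (c) we set
\begin{align*}
w(q)&:=\gamma+\ln\big(\tfrac q2\big)-\nu,\\
\phi_q(x)&:=w(q)\Ia_0(qx)+\tfrac\pi2\Ka_0(qx),\\
j_k(x)&:=w(k)\Ja_0(kx)-\tfrac\pi2\Ya_0(kx).
\end{align*}
We call $w$ the \emph{Jost function}. The operator $H$ is \emph{exceptional} if $w$ has a zero in $\i\R\setminus\{0\}$. We check in Section \ref{sec_eig} that this agrees with the definition in \cite{DR}. For non-exceptional $H$ we put
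\begin{equation}\label{FG}
\cF^\pm(x,k):=\sqrt{\frac2\pi}\,\frac{j_k(x)}{w(\pm\i k)},\qquad
\cG^\pm(k):=\frac{w(\mp\i k)}{w(\pm\i k)}.
\end{equation}
The \emph{generalized Hankel transformations} are defined for $g\in C_{\rm c}(\R_+)$ by
\[
(\cF^\pm g)(x):=\int_0^\infty\cF^\pm(x,k)g(k)\,\d k.
\]
They coincide with the operators $\cF_m^\pm$, $\cF_{m,\kappa}^\pm$ and $\cF_0^{\nu\pm}$ of \cite{DR}, because
\begin{equation}\label{wik}
w(\pm\i k)=
\begin{cases}
\e^{\mp\i\frac\pi2m}\big(\tfrac k2\big)^{-m}\Big(1-\varsigma\e^{\pm\i\pi m}\big(\tfrac k2\big)^{2m}\Big)&\text{in cases (a), (b)},\\[1ex]
w(k)\pm\i\tfrac\pi2&\text{in case (c)}.
\end{cases}
\end{equation}

\begin{theorem}[Derezi\'nski--Richard]\label{main}
Let $H$ be as in {\rm(a)}, {\rm(b)} or {\rm(c)}, and let $R(z):=(H-z)^{-1}$.
\begin{enumerate}
\item[(i)] The point spectrum is $\sigma_\p(H)=\{-q^2\mid\Re(q)>0,\ w(q)=0\}$. Explicitly, $\sigma_\p(H_m)=\emptyset$ and
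\begin{align*}
\sigma_\p(H_{m,\kappa})&=\big\{-4\e^{-\omega}\mid\omega\in\tfrac1m\Ln(\varsigma),\ |\Im(\omega)|<\pi\big\},\\
\sigma_\p(H_0^\nu)&=\begin{cases}\{-4\e^{2(\nu-\gamma)}\}&\text{if }|\Im(\nu)|<\frac\pi2,\\ \emptyset&\text{otherwise}.\end{cases}
\end{align*}

\item[(ii)] One has $\sigma(H)=[0,\infty[\,\cup\,\sigma_\p(H)$. If $\Re(q)>0$ and $w(q)\neq0$, then $R(-q^2)$ has the kernel
\begin{equation}\label{res}
\frac{\phi_q(x_<)\,\Ka_m(qx_>)}{q\,w(q)}.
\end{equation}
If $\Re(q)>0$ and $w(q)=0$, then the Riesz projection at $-q^2$ has rank one. Its kernel is
\begin{equation}\label{Riesz}
\frac{\sin(\pi m)}m\,q\,\Ka_m(qx)\Ka_m(qy),
\end{equation}
where the first factor means $\pi$ for $m=0$.

\item[(iii)] Let $s>\frac12$. The limits $R(k^2\pm\i0)$ exist in the norm of operators from $\langle X\rangle^{-s}L^2(\R_+)$ to $\langle X\rangle^{s}L^2(\R_+)$, locally uniformly on $\{k>0\mid w(\mp\i k)\neq0\}$, and
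\begin{equation}\label{bv}
R(k^2\pm\i0;x,y)=\frac{\pm\i}{k\,w(\mp\i k)}\,j_k(x_<)\,h^\pm(kx_>).
\end{equation}
If $w(\i k)w(-\i k)\neq0$, then the spectral density $p(k^2):=\frac1{2\pi\i}\big(R(k^2+\i0)-R(k^2-\i0)\big)$ has the kernel
\begin{equation}\label{dens}
p(k^2;x,y)=\frac{j_k(x)\,j_k(y)}{\pi k\,w(\i k)\,w(-\i k)}.
\end{equation}

\item[(iv)] Let $H$ be non-exceptional. Then $\cF^\pm$ extend to bounded operators on $L^2(\R_+)$, and
\begin{equation}\label{inv}
\cF^{\mp\t}\cF^\pm=\one,\qquad\cF^{\pm\t}\cF^\pm=\cG^\pm.
\end{equation}
For a Borel set $\Omega\subset\R_+$, the operator $\one_\Omega(H):=\cF^\pm\one_\Omega(X^2)\cF^{\mp\t}$ is a projection independent of the sign, and
\begin{equation}\label{Stone}
\one_{[a,b]}(H)=\int_a^bp(\lambda)\,\d\lambda,\qquad0<a<b<\infty.
\end{equation}
With $P:=\one_{\R_+}(H)$ one has, for $z\notin\sigma(H)$,
\begin{equation}\label{diag}
R(z)P=PR(z)=\cF^\pm(X^2-z)^{-1}\cF^{\mp\t}.
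\end{equation}
Thus the part of $H$ in the range of $P$ is similar to $X^2$, and it generates the bounded group $\e^{\i tH}P=\cF^\pm\e^{\i tX^2}\cF^{\mp\t}$. In case {\rm(a)}, $P=\one$.

\item[(v)] Let $H$ and $\widetilde H$ be non-exceptional, each from any of the three families, and mark the objects attached to $\widetilde H$ with a tilde. Then the M{\o}ller operators exist, and
\begin{equation}\label{Moller}
W^\pm:=\slim_{t\to\pm\infty}\e^{\i tH}P\,\e^{-\i t\widetilde H}\widetilde P=\cF^\pm\widetilde\cF^{\mp\t}.
\end{equation}
They satisfy $W^{\mp\t}W^\pm=\widetilde P$, $W^\pm W^{\mp\t}=P$, and $HW^\pm=W^\pm\widetilde H$ on $\Dom(\widetilde H)$. The scattering operator $S:=W^{-\t}W^-$ satisfies
\begin{equation}\label{S}
\widetilde\cF^{\mp\t}S\,\widetilde\cF^\pm=\cG^-\widetilde\cG^+.
\end{equation}
\end{enumerate}
\end{theorem}

Parts (i)--(iii) are proved in Section \ref{sec_spec}, and parts (iv) and (v) in Section \ref{sec_cont}.

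\section{Spectrum and resolvent}\label{sec_spec}

\subsection{Regular solutions}

The following lemma allows us to treat the three families together.

\begin{lemma}\label{lem_reg}
Let $q\in\Pi$. The solutions of $(L+q^2)f=0$ which satisfy \eqref{BC} are exactly the multiples of $\phi_q$, and
\begin{equation}\label{Wr}
\Wr\big(\Ka_m(q\,\cdot),\phi_q\big)=q\,w(q).
\end{equation}
There is a constant $c_0\neq0$ such that, locally uniformly in $q\in\Pi$,
\begin{equation}\label{zero}
\phi_q(x)=c_0\sqrt q\,u(x)+O(x^{3/2})\quad\text{as }x\to0.
\end{equation}
For $k>0$ one has $\phi_{\pm\i k}=\e^{\pm\i\frac\pi4}j_k$ and
\begin{equation}\label{split}
2j_k(x)=w(\i k)\,h^+(kx)+w(-\i k)\,h^-(kx).
\end{equation}
\end{lemma}

\begin{proof}
The equation $(L+q^2)\phi_q=0$ and the identity \eqref{Wr} follow from \eqref{A1}. Since $-\varsigma/\Gamma(1-m)=\kappa/\Gamma(1+m)$ in case (b), the expansions \eqref{A2} and \eqref{A3} give \eqref{zero}. The constant is $c_0=\sqrt{\pi/2}/\Gamma(1+m)$ in cases (a) and (b), and $c_0=-\sqrt{\pi/2}$ in case (c).

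Thus $\phi_q$ is a nonzero solution satisfying \eqref{BC}. The space of such solutions is one-dimensional, because some solution violates \eqref{BC}. For $|\Re(m)|<1$ take the function $\phi_q$ attached to the same $m$ and a different $u$. For $\Re(m)\geq1$ take $\Ka_m(q\,\cdot)$ and use \eqref{A4}.

In cases (a) and (b), the last two identities follow by inserting \eqref{A6} and \eqref{A8} into the definitions of $\phi_q$ and $j_k$. In case (c) one uses \eqref{wik} and \eqref{A6}, together with two forms of \eqref{A7}:
\[
\Ka_0(\pm\i x)=\e^{\pm\i\frac\pi4}\big(\mp\i\Ja_0(x)-\Ya_0(x)\big),\qquad h^\pm=\Ja_0\pm\i\Ya_0.\qedhere
\]
\end{proof}

\subsection{Eigenvalues}\label{sec_eig}

No nonzero solution of $Lf=0$ belongs to $L^2(\R_+)$. For $k>0$, every nonzero solution of $Lf=k^2f$ is a combination of the functions $h^\pm(kx)$, and by \eqref{A9} it is not square integrable at infinity. Hence there are no eigenvalues in $[0,\infty[$.

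Let $\Re(q)>0$. By \eqref{A5}, the solutions of $(L+q^2)f=0$ which are square integrable at infinity are the multiples of $\Ka_m(q\,\cdot)$. By Lemma \ref{lem_reg}, $-q^2$ is an eigenvalue if and only if $\phi_q$ is such a multiple, that is, if and only if $w(q)=0$.

In case (a), $w$ has no zeros. In case (b), write $q\in\Pi$ as $2\e^{-\omega/2}$ with $|\Im(\omega)|\leq\pi$. Then $w(q)=0$ means $\e^{m\omega}=\varsigma$. In case (c) it means $\ln(q/2)=\nu-\gamma$. This proves (i). It also shows that $H$ is exceptional precisely when $\Im\big(\frac1m\Ln(\varsigma)\big)$ contains $\pi$ or $-\pi$ in case (b), and when $\Im(\nu)=\pm\frac\pi2$ in case (c). These are the conditions of \cite{DR}.

\begin{remark}
The set $\frac1m\Ln(\varsigma)$ is an arithmetic progression with difference $2\pi\i/m$. The eigenvalues of $H_{m,\kappa}$ therefore lie on a logarithmic spiral, possibly degenerate. If $\Re(m)\neq0$, the imaginary parts of the progression have spacing $2\pi|\Re(m)|/|m|^2$. Hence there are $N$ or $N+1$ eigenvalues, where $N$ is the integer with $N<|m|^2/|\Re(m)|\leq N+1$. If $\Re(m)=0$, all imaginary parts equal $-\ln|\kappa|/\Im(m)$. There are then infinitely many eigenvalues if this number lies in $]-\pi,\pi[$, and none otherwise.
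\end{remark}

\subsection{Resolvent}

Let $\delta:=\max(0,|\Re(m)|-\frac12)$ if $|\Re(m)|<1$, and $\delta:=0$ if $\Re(m)\geq1$. Then $\delta<\frac12$, so that $\rho(x):=\max(1,x^{-\delta})$ is square integrable near $0$. Locally uniformly in $q\in\Pi$ we have
\begin{equation}\label{bound}
|\phi_q(x_<)\,\Ka_m(qx_>)|\leq C\rho(x)\rho(y)\,\e^{-\Re(q)|x-y|}.
\end{equation}
Indeed, apply \eqref{A1}--\eqref{A5} to the functions $\e^{-qx}\phi_q(x)$ and $\e^{qx}\Ka_m(qx)$. If $|\Re(m)|<1$, both are bounded by $C\rho(x)$. If $\Re(m)\geq1$, they are bounded by $C\min(1,x)^{\frac12+\Re(m)}$ and $C\min(1,x)^{\frac12-\Re(m)}$ respectively, and we use $x_<\leq x_>$.

Let $\Re(q)>0$ and $w(q)\neq0$. By \eqref{bound}, the kernel \eqref{res} is square integrable on $\{x_<\leq1\}$, and it is dominated by an integrable convolution kernel on $\{x_<>1\}$. It therefore defines a bounded operator $G_q$, and $|w(q)|\,\|G_q\|$ is locally bounded in the half-plane $\Re(q)>0$.

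For $f\in C_{\rm c}(\R_+)$, variation of constants and \eqref{Wr} give $(L+q^2)G_qf=f$. Near $0$ the function $G_qf$ is a multiple of $\phi_q$, so $G_qf\in\Dom(H)$. Since $H$ is closed, $(H+q^2)G_q=\one$. By (i), $H+q^2$ is injective. Hence $G_q=R(-q^2)$.

Now let $\Re(q)>0$ and $w(q)=0$. Then
\[
\begin{array}{lll}
w'(q)=-\frac{2m}q\big(\frac q2\big)^{-m},&\phi_q=-\sin(\pi m)\big(\frac q2\big)^{-m}\Ka_m(q\,\cdot)&\text{in case (b)},\\[1ex]
w'(q)=\frac1q,&\phi_q=\frac\pi2\Ka_0(q\,\cdot)&\text{in case (c)}.
\end{array}
\]
The zero of $w$ is simple, so the resolvent has a simple pole at $-q^2$. The Riesz projection is thus $\lim_{\mu\to q}(\mu^2-q^2)G_\mu$. Its kernel is $\frac2{w'(q)}\phi_q(x_<)\Ka_m(qx_>)$, which equals \eqref{Riesz}.

\subsection{Boundary values and spectral density}

For $s>\frac12$ the function $\langle x\rangle^{-s}\rho(x)$ is square integrable. By \eqref{bound} and dominated convergence, the kernel \eqref{res} multiplied by $\langle x\rangle^{-s}\langle y\rangle^{-s}$ is continuous in the Hilbert--Schmidt norm on $\{q\in\Pi\mid w(q)\neq0\}$. This gives the limits in (iii), which correspond to $q=\mp\i k$. Formula \eqref{bv} follows from Lemma \ref{lem_reg} and the definition of $h^\pm$. Subtracting the two boundary values and using \eqref{split} yields \eqref{dens}.

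In particular, the two boundary values differ for all $k>0$ outside a discrete set. Since $\sigma(H)$ is closed, it contains $[0,\infty[$. This completes the proof of (ii) and (iii).

\section{Continuous spectrum}\label{sec_cont}

In this section $H$ is not exceptional.

\subsection{Generalized Hankel transformations at large times}

Define the Fourier transformations $\Phi^\pm:L^2(\R_+)\to L^2(\R)$ by
\begin{equation}\label{Phi}
(\Phi^\pm g)(x):=\frac1{\sqrt{2\pi}}\int_0^\infty\e^{\pm\i(kx-\frac\pi4)}g(k)\,\d k,\qquad x\in\R.
\end{equation}
The next statement is the main step of the proof.

\begin{proposition}\label{key}
The operators $\cF^\pm$ and $\cG^\pm$ are bounded on $L^2(\R_+)$. For every $g\in L^2(\R_+)$,
\[
\lim_{t\to\pm\infty}\big\|(\cF^\pm-\Phi^\pm)V_tg\big\|_{L^2(\R)}=0.
\]
\end{proposition}

\begin{proof}
The function $\cG^\pm$ is continuous on $\R_+$. By \eqref{wik}, it is periodic in $\ln(k)$ in case (b) with $\Re(m)=0$, and in all other cases it has finite limits at $0$ and at $\infty$. Hence it is bounded.

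By \eqref{FG} and \eqref{split},
\[
\cF^\pm(x,k)=\frac1{\sqrt{2\pi}}\Big(h^\pm(kx)+h^\mp(kx)\,\cG^\pm(k)\Big).
\]
Put $r^\pm(y):=(2\pi)^{-1/2}\big(h^\pm(y)-\e^{\pm\i(y-\frac\pi4)}\big)$, and let $T[r]$ denote the operator with kernel $r(kx)$ on $\R_+\times\R_+$. On $C_{\rm c}(\R_+)$ we then have
\begin{equation}\label{dec}
\cF^\pm-\Phi^\pm=-\one_{\R_-}\Phi^\pm+\one_{\R_+}\Phi^\mp\cG^\pm+T[r^\pm]+T[r^\mp]\,\cG^\pm.
\end{equation}
We have to show that the right-hand side is bounded, and that its product with $V_t$ tends strongly to $0$ as $t\to\pm\infty$. Since $\cG^\pm$ commutes with $V_t$, Lemma \ref{lem_plane} proves this for the first two terms.

By \eqref{A9}, $r^\pm(y)=O(y^{-1})$ at infinity. If $|\Re(m)|<1$, then also $r^\pm(y)=O(y^{-\delta})$ at $0$, and Lemma \ref{lem_rem} applies to each of the last two terms. If $\Re(m)\geq1$, then $\cG^\pm=\e^{\pm\i\pi m}$, and these two terms add up to $T[r^\pm+\e^{\pm\i\pi m}r^\mp]$. The function in brackets is bounded near $0$, because $h^\pm+\e^{\pm\i\pi m}h^\mp=2\e^{\pm\i\frac\pi2m}\Ja_m$ by \eqref{A8}. So Lemma \ref{lem_rem} applies again.
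\end{proof}

\subsection{Diagonalization and spectral projections}

\begin{lemma}\label{lem_int}
For $z\notin\sigma(H)$,
\[
R(z)\cF^\pm=\cF^\pm(X^2-z)^{-1},\qquad\cF^{\pm\t}R(z)=(X^2-z)^{-1}\cF^{\pm\t}.
\]
\end{lemma}

\begin{proof}
Let $g\in C_{\rm c}(\R_+)$. Then $f:=\cF^\pm g$ is an integral of the functions $j_k$ over a compact set of $k$, with a continuous weight. Since $Lj_k=k^2j_k$, differentiation under the integral gives $Lf=\cF^\pm X^2g$. By Proposition \ref{key}, $f$ and $Lf$ are square integrable. Since \eqref{zero} is locally uniform and $j_k=\e^{-\i\frac\pi4}\phi_{\i k}$, the function $f$ satisfies \eqref{BC}. Therefore $f\in\Dom(H)$ and
\[
(H-z)\cF^\pm g=\cF^\pm(X^2-z)g.
\]
As $X^2-z$ maps $C_{\rm c}(\R_+)$ onto itself, the first identity follows by density. The second one is its transpose, because the kernel \eqref{res} is symmetric.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(iv)]
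By Lemma \ref{lem_int}, the bounded operator $B:=\cF^{-\t}\cF^+$ commutes with $(X^2-z)^{-1}$. Hence it preserves $\Dom(X^2)$ and commutes with $X^2$, so that $B=V_{-t}BV_t$ for all $t$. Let $f,g\in L^2(\R_+)$. As $t\to+\infty$, Proposition \ref{key} and Parseval's identity \eqref{Parseval} give
\begin{align*}
\langle f|Bg\rangle&=\langle\cF^-V_{-t}f\,|\,\cF^+V_tg\rangle\\
&=\int_\R(\Phi^-V_{-t}f)(x)\,(\Phi^+V_tg)(x)\,\d x+o(1)\\
&=\langle V_{-t}f|V_tg\rangle+o(1)\ =\ \langle f|g\rangle+o(1).
\end{align*}
Thus $\cF^{-\t}\cF^+=\one$, and $\cF^{+\t}\cF^-=\one$ by transposition.

The definitions \eqref{FG} give $\cF^\pm=\cF^\mp\cG^\pm$ and $\cG^+\cG^-=1$. This yields the second identity in \eqref{inv}, and shows that $\one_\Omega(H)$ does not depend on the sign. By the first identity in \eqref{inv}, $\one_\Omega(H)$ is a projection and $\cF^\pm$ is an isomorphism onto the range of $P$. Formula \eqref{diag} follows from Lemma \ref{lem_int}.

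Next, \eqref{dens} can be written as $2k\,p(k^2;x,y)=\cF^+(x,k)\cF^-(y,k)$. For $f,g\in C_{\rm c}(\R_+)$, Fubini's theorem gives
\[
\int_a^b\langle f|p(\lambda)g\rangle\,\d\lambda=\int_{\sqrt a}^{\sqrt b}(\cF^{+\t}f)(k)\,(\cF^{-\t}g)(k)\,\d k=\langle f|\one_{[a,b]}(H)g\rangle,
\]
which proves \eqref{Stone}.

Finally, in case (a) we have $\cF^\pm=\e^{\pm\i\frac\pi2m}\cF_m$, where the Hankel transformation $\cF_m$ has the symmetric kernel $\sqrt{2/\pi}\,\Ja_m(kx)$. Hence $P=\cF_m^2=B=\one$.
\end{proof}

\subsection{M{\o}ller and scattering operators}

\begin{proof}[Proof of Theorem \ref{main}(v)]
By part (iv),
\begin{align*}
\e^{\i tH}P\,\e^{-\i t\widetilde H}\widetilde P
&=\cF^\pm V_{-t}\cF^{\mp\t}\,\widetilde\cF^\pm V_t\widetilde\cF^{\mp\t}\\
&=\cF^\pm\widetilde\cF^{\mp\t}+\cF^\pm V_{-t}\cF^{\mp\t}\big(\widetilde\cF^\pm-\cF^\pm\big)V_t\,\widetilde\cF^{\mp\t}.
\end{align*}
The operators $\Phi^\pm$ are the same for $H$ and $\widetilde H$. Proposition \ref{key} therefore shows that $(\widetilde\cF^\pm-\cF^\pm)V_t\to0$ strongly as $t\to\pm\infty$. The factors on its left are uniformly bounded, and \eqref{Moller} follows.

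The products $W^{\mp\t}W^\pm$ and $W^\pm W^{\mp\t}$ are given by \eqref{inv}. Lemma \ref{lem_int} yields $R(z)W^\pm=W^\pm\widetilde R(z)$ for $z$ outside both spectra, which is the intertwining property. By \eqref{inv} again, $S=\widetilde\cF^+\cG^-\widetilde\cF^{+\t}$, and this implies \eqref{S}.
\end{proof}

\subsection{The homogeneous case}

The proof of Theorem \ref{main} is complete. In case (a) it says that $H_m=\cF_mX^2\cF_m$, and that $S=\e^{-\i\pi(m-\widetilde m)}$ for the pair $(H_m,H_{\widetilde m})$. The Gamma function formula which is the starting point of \cite{DR}, and which goes back in this setting to \cite{BDG}, has not been needed. It can now be recovered by the classical device of a self-reciprocal function \cite[Chap.~IX]{T}.

Let $A:=\frac1{2\i}(x\partial_x+\partial_xx)$ and $(Jf)(x):=x^{-1}f(1/x)$.

\begin{proposition}
For $\Re(m)>-1$ one has $\cF_m=J\,\Xi_m(A)=\Xi_m(-A)J$, where
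\[
\Xi_m(\tau):=2^{\i\tau}\,\frac{\Gamma(\frac{m+1+\i\tau}2)}{\Gamma(\frac{m+1-\i\tau}2)}.
\]
Consequently, $W^\pm=\e^{\pm\i\frac\pi2(m-\widetilde m)}\,\Xi_m(-A)\,\Xi_{\widetilde m}(A)$ for the pair $(H_m,H_{\widetilde m})$.
\end{proposition}

\begin{proof}
The Mellin transformation $\hat f(\tau):=\int_0^\infty x^{-\frac12-\i\tau}f(x)\,\d x$ turns $A$ into multiplication by $\tau$, and $J$ into the reflection $\tau\mapsto-\tau$. The bounded operator $J\cF_m$ commutes with dilations, so it becomes multiplication by a function. Take $f(x):=x^{m+\frac12}\e^{-x^2/2}$. Termwise integration of the series \eqref{A0} gives $\cF_mf=f$. The multiplier is therefore $\hat f(-\tau)/\hat f(\tau)$, where $\hat f(\tau)=2^{(m-1-\i\tau)/2}\,\Gamma(\frac{m+1-\i\tau}2)$.
\end{proof}

\appendix

\section{Bessel-type functions}\label{app_Bessel}

We use the normalization of \cite{DR}. The functions $\Ia_m$, $\Ja_m$, $\Ya_m$ are the usual $I_m$, $J_m$, $Y_m$ multiplied by $\sqrt{\pi z/2}$, and $\Ka_m(z):=\sqrt{2z/\pi}\,K_m(z)$. In particular,
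\begin{equation}\label{A0}
\Ja_m(z)=\sqrt\pi\sum_{n=0}^\infty\frac{(-1)^n(z/2)^{2n+m+\frac12}}{n!\,\Gamma(m+n+1)}.
\end{equation}
The formulas below are those of \cite[\S\S10.25, 10.27, 10.28, 10.30, 10.31, 10.40]{DLMF} in this normalization. First,
\begin{equation}\label{A1}
\begin{gathered}
(L+1)\Ia_{\pm m}=(L+1)\Ka_m=0,\qquad\Wr(\Ka_m,\Ia_{\pm m})=1,\\
\Ka_{-m}=\Ka_m,\qquad\Ia_{-m}-\Ia_m=\sin(\pi m)\,\Ka_m.
\end{gathered}
\end{equation}
As $z\to0$ in $\Pi$,
\begin{align}
\Ia_m(z)&=\tfrac{\sqrt\pi}{\Gamma(1+m)}\big(\tfrac z2\big)^{\frac12+m}\big(1+O(z^2)\big),&&\Re(m)>-1,\label{A2}\\
\Ka_0(z)&=-\sqrt{\tfrac{2z}\pi}\Big(\ln\big(\tfrac z2\big)+\gamma+O\big(z^2\ln(z)\big)\Big),\label{A3}\\
\Ka_m(z)&=\tfrac{\Gamma(m)}{\sqrt\pi}\big(\tfrac z2\big)^{\frac12-m}\big(1+o(1)\big),&&\Re(m)>0.\label{A4}
\end{align}
As $z\to\infty$ in $\Pi$,
\begin{equation}\label{A5}
\Ka_m(z)=\e^{-z}\big(1+O(z^{-1})\big),\qquad
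\Ia_m(z)=\tfrac12\e^z\big(1+O(z^{-1})\big)+O(\e^{-z}).
\end{equation}
For $x>0$,
\begin{gather}
\Ia_m(\pm\i x)=\e^{\pm\i\frac\pi2(m+\frac12)}\Ja_m(x),\label{A6}\\
h^\pm(x):=\e^{\mp\i\frac\pi4}\Ka_m(\mp\i x)=\e^{\pm\i\frac\pi2m}\big(\Ja_m(x)\pm\i\Ya_m(x)\big).\label{A7}
\end{gather}
Thus $h^\pm$ are the Hankel functions, normalized to be even in $m$. Using \eqref{A7} for $m$ and for $-m$, and then \eqref{A5}, we obtain
\begin{gather}
2\Ja_{\pm m}=\e^{\mp\i\frac\pi2m}h^++\e^{\pm\i\frac\pi2m}h^-,\label{A8}\\
h^\pm(x)=\e^{\pm\i(x-\frac\pi4)}+O(x^{-1})\quad\text{as }x\to\infty.\label{A9}
\end{gather}

\section{Propagation of wave packets}\label{app_prop}

We prove the two standard facts used in Proposition \ref{key}. The first one says that a free wave packet moves in the direction of its momentum.

\begin{lemma}\label{lem_plane}
The operators \eqref{Phi} are isometries, and
\begin{equation}\label{Parseval}
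\int_\R(\Phi^-f)(x)\,(\Phi^+g)(x)\,\d x=\langle f|g\rangle.
\end{equation}
As $t\to\pm\infty$, both $\one_{\R_-}\Phi^\pm V_t$ and $\one_{\R_+}\Phi^\mp V_t$ tend strongly to $0$.
\end{lemma}

\begin{proof}
Since $\Phi^-f=\overline{\Phi^+\overline f}$, the first two claims are Plancherel's theorem. For the limits it suffices to consider $g\in C_{\rm c}^\infty(\R_+)$. Let $\pm t>0$. On the relevant half-line, each of the two functions to be estimated is a constant multiple of
\[
\int_0^\infty\e^{\mp\i(k|x|+k^2|t|)}g(k)\,\d k.
\]
After one integration by parts, the modulus of this integral is at most
\[
\int_0^\infty\Big|\partial_k\frac{g(k)}{|x|+2k|t|}\Big|\,\d k\leq\frac{C_g}{|x|+|t|}.
\]
The $L^2$ norm in $x$ of the right-hand side is $O(|t|^{-1/2})$.
\end{proof}

\begin{lemma}\label{lem_rem}
Let $r$ be continuous on $\R_+$, with $r(y)=O(y^{-\delta})$ at $0$ for some $\delta<\frac12$, and $r(y)=O(y^{-1})$ at infinity. Then the operator $T[r]$ with kernel $r(kx)$ is bounded on $L^2(\R_+)$, and $T[r]V_t\to0$ strongly as $|t|\to\infty$.
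\end{lemma}

\begin{proof}
Let $g\in C_{\rm c}(\R_+)$. Then $(T[r]g)(x)=\int_0^\infty r(y)\,x^{-1}g(y/x)\,\d y$, and the function $x\mapsto x^{-1}g(y/x)$ has norm $y^{-1/2}\|g\|$. Minkowski's inequality gives
\[
\|T[r]\|\leq\int_0^\infty|r(y)|\,y^{-1/2}\,\d y<\infty.
\]
Let $g$ be supported in $[a,b]\subset\R_+$. The operator $T[r]\one_{[a,b]}$ is Hilbert--Schmidt, since
\[
\int_a^b\!\int_0^\infty|r(kx)|^2\,\d x\,\d k=\|r\|^2\ln(b/a)<\infty.
\]
By the Riemann--Lebesgue lemma, $V_tg\to0$ weakly. Hence $T[r]V_tg=T[r]\one_{[a,b]}V_tg\to0$ in norm, and the claim follows by density.
\end{proof}

\end{document}
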